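\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cell}[1]{\mathring{\mathcal{A}}_{#1}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title{Coxeter products of completely positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend free and graph products of unital completely positive maps to algebras with a Bruhat decomposition over an arbitrary Coxeter group, allowing amalgamation. We show that the product map is completely positive if and only if it is completely positive on the spherical parabolic subalgebras, and that parabolic subalgebras of bounded rank do not suffice. This contains the theorems of Boca and Atkinson and gives amalgamated versions of the latter. It also answers a question of Bo\.zejko and Speicher: for every Coxeter group, self-adjoint contractions satisfying the braid relations define a positive-definite function.
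\end{abstract}
\maketitle

\section{Introduction}

Free products and graph products of operator algebras are both organized by Coxeter groups. Each is spanned by products of centered elements, and the admissible products are indexed by the reduced words of a right-angled Coxeter group. Given unital completely positive (ucp) maps on the factors, one forms their product by applying them letter by letter to such words. The basic question is whether the result is completely positive.

Boca \cite{boca} proved that it is for amalgamated free products, and Davidson--Kakariadis \cite{davkak} gave a proof by dilation. Graph products of operator algebras were developed by M\l{}otkowski \cite{mlot} and Caspers--Fima \cite{casfim}. Atkinson \cite[Theorem 3.1]{atk} proved complete positivity for universal graph products over the scalars, and later treated multipliers of $C^*$-dynamical systems \cite{atk2}. For reduced graph products see \cite{casfim,borst}. In all of these results, two factors either commute or are unrelated. Braid relations were considered by Bo\.zejko--Speicher \cite{bozspe}, who showed that self-adjoint contractions satisfying the braid relations of a finite or amenable Coxeter group define a positive-definite function. They asked whether this holds for all Coxeter groups, noting that Bo\.zejko had settled the scalar case and the case of free products of groups of order two \cite[\S2, Remark 3]{bozspe}. To our knowledge the question has remained open.

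Two recent papers are close to this one. Lescure \cite{lescure} introduced Bruhat decompositions of $C^*$-algebras, which include amalgamated free products, graph products, Hecke algebras and groups acting chamber-transitively on buildings. Among other things, he showed that the canonical conditional expectation exists once it exists on the spherical parabolic subalgebras of rank at most three. Caprace--Lou\'e--Thom \cite{clt} showed that a unitary Hecke module induces a unitary representation of a group acting properly and Weyl-transitively on a thick locally finite building of any type. To do so they exhausted the building by spherical residues in a way that is compatible with projections.

This paper determines when a product map is completely positive, for every Coxeter type and with amalgamation. Our main result, Theorem \ref{main}, says that a quasi-multiplicative map on an algebra with a Bruhat decomposition is completely positive exactly when it is so on each spherical parabolic subalgebra. Proposition \ref{exist} builds the algebra and the map from this spherical data. For a graph product the spherical subalgebras are tensor products over cliques, and Atkinson's theorem follows. In \S\ref{sharp} we show that the criterion cannot be restricted to bounded rank, or to irreducible subdiagrams.

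The proof enlarges a finite set of reduced words by one coset of a finite parabolic subgroup at a time. The order of the cosets comes from the exhaustion of \cite{clt}. In \S\ref{exh} we refine it so that every stage is a lower set for the Bruhat order, which is our substitute for the complete sets of \cite{boca,atk}. This refinement is what allows general algebras in place of chambers. In \S\ref{glue} we show that adding a coset adds an orthogonal summand to the Stinespring space.

Consequences are collected in \S\ref{cons}. Theorem \ref{coxprod} extends Atkinson's theorem to diagrams with braid relations, and Corollary \ref{amalg} extends it to amalgamated graph products. Corollary \ref{groups} concerns positive-definite functions on groups with a BN-pair. Corollary \ref{bs} answers the question of Bo\.zejko and Speicher, and gives a unitary dilation and a von Neumann inequality.

\section{Preliminaries}

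Fix a Coxeter system $(W,S)$ with Coxeter matrix $(m_{st})$, length function $|\cdot|$ and Bruhat order $\leq$. We use the following standard facts \cite{bb,davis}.

One has $u\leq w$ exactly when $u$ is given by a subword of a reduced word for $w$. A set $F\subset W$ is a \emph{lower set} if $u\leq w\in F$ implies $u\in F$. Any two reduced words for an element are connected by braid moves (Matsumoto's theorem). For $J\subset S$ let $W_J=\langle J\rangle$. We call $J$ \emph{spherical} if $W_J$ is finite, and then $w_J$ denotes its longest element. For every $w$ the set $J=\{s:|sw|<|w|\}$ is spherical, and $w=w_Ju$ with $|w|=|w_J|+|u|$.

Each coset $wW_J$ has a unique shortest element $w^J$. We have $w^J\leq w$ and $|w^Jx|=|w^J|+|x|$ for $x\in W_J$, and $w\mapsto w^J$ preserves the Bruhat order. The same holds for cosets $W_Jw$. If $R=wW_J$ and $v\in W$, write $w^{-1}v=xz$ with $x\in W_J$ and $z$ shortest in $W_Jz$. The \emph{projection} of $v$ to $R$ is $\proj_R(v):=wx$. It does not depend on the choice of $w\in R$.

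\subsection{Bruhat decompositions}
All algebras are complex and unital, and representations are unital $*$-representations by bounded operators. A linear map $\Phi$ from a $*$-algebra to $B(\mc H)$ is \emph{completely positive} if $[\Phi(a_i^*a_j)]_{ij}\geq0$ for every finite family $(a_i)$.

A $*$-algebra is \emph{Archimedean} if for each element $a$ there is $M>0$ such that $M-a^*a$ is a finite sum of elements $c^*c$. It is enough to check this on generators. Thus $C^*$-algebras, group algebras and algebraic crossed products of $C^*$-algebras are Archimedean. If $\A$ is generated by Archimedean $*$-subalgebras, it has an enveloping $C^*$-algebra $C^*(\A)$. Moreover, left multiplication is then bounded on the Stinespring space of any completely positive map on $\A$, so the map extends to a completely positive map on $C^*(\A)$.

The next definition is the $*$-algebraic form of Lescure's expected Bruhat decompositions \cite[\S2.2]{lescure}. Condition (B4) takes the place of an ambient $C^*$-algebra. A product of subspaces means the linear span of the products.

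\begin{dfn}
A \emph{Bruhat decomposition} of type $(W,S)$ of a $*$-algebra $\A$ is a family of subspaces $(\cell w)_{w\in W}$ spanning $\A$ with the properties below. We write $\D=\cell e$, $\A_J=\sum_{w\in W_J}\cell w$ and $\A_s=\A_{\{s\}}$.
\begin{enumerate}
\item[(B1)] $1\in\D$ and $\cell w^*=\cell{w^{-1}}$.
\item[(B2)] $\cell u\cell v=\cell{uv}$ if $|uv|=|u|+|v|$, and $\cell s\cell s\subset\A_s$ for $s\in S$.
\item[(B3)] There is a linear map $\E:\A\to\D$ that is the identity on $\D$ and vanishes on $\cell w$ for $w\neq e$.
\item[(B4)] $\D$ and the $\A_s$ are Archimedean, and $\pi\circ\E|_{\A_s}$ is completely positive for each $s\in S$ and each representation $\pi$ of $\D$.
\end{enumerate}
A unital $*$-preserving linear map $\Theta:\A\to B(\mc H)$ is \emph{quasi-multiplicative} if
\[\Theta(ab)=\Theta(a)\Theta(b)\quad\text{whenever }a\in\cell u,\ b\in\cell v,\ |uv|=|u|+|v|.\]
\end{dfn}

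Condition (B4) holds whenever the $\A_s$ are $C^*$-algebras with conditional expectations $\E|_{\A_s}$ onto a common $C^*$-subalgebra $\D$.

By (B2) we have $\cell s\cell v\subset\cell{sv}+\cell v$. Induction along a reduced word, followed by taking adjoints, gives
\begin{equation}\label{prod}
\cell u\cell v\subset\sum_{u'\leq u}\cell{u'v}\qquad\text{and}\qquad\cell u\cell v\subset\sum_{v'\leq v}\cell{uv'}.
\end{equation}
In particular each $\A_J$ is a $*$-subalgebra, called \emph{parabolic}. From \eqref{prod} and (B3) we also get
\begin{equation}\label{diag}
a^*b-\E(a^*b)\in\sum_{w'<w}\cell{w^{-1}w'}\qquad(a,b\in\cell w).
\end{equation}

\begin{exmpl}\label{bn}
Let $G$ be a group acting chamber-transitively on a building of type $(W,S)$, and fix a chamber $c$. Let $C(w)$ be the set of $g$ for which the Weyl distance from $c$ to $gc$ is $w$. For a group with a BN-pair, $C(w)=BwB$. The spaces $\cell w=\operatorname{span}C(w)$ form a Bruhat decomposition of $\mb C[G]$; see \cite[\S2.1]{lescure}. Positivity in (B4) comes from inducing $\pi$. Here $\A_J=\mb C[G_J]$, where $G_J=\bigcup_{w\in W_J}C(w)$.
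\end{exmpl}

The following lemma is the computation behind the Fock module of \cite{lescure}.

\begin{lem}\label{Epos}
If $a_1,\dots,a_n\in\cell w$ and $\pi$ is a representation of $\D$, then $[\pi(\E(a_i^*a_j))]_{ij}\geq0$.
\end{lem}

\begin{proof}
We induct on $|w|$, the case $w=e$ being clear. Let $w=vs$ with $|w|=|v|+1$. By expanding sums we may assume that $a_i=b_ic_i$ with $b_i\in\cell v$ and $c_i\in\cell s$. If $v'<v$ then $v^{-1}v'\notin\{e,s\}$, so $\E(\A_s\cell{v^{-1}v'}\A_s)=0$ by \eqref{prod}. Hence \eqref{diag} gives $\E(a_i^*a_j)=\E(c_i^*\E(b_i^*b_j)c_j)$. Let $\pi\circ\E|_{\A_s}=U^*\sigma(\cdot)U$ be a Stinespring dilation. Then
\[\pi(\E(a_i^*a_j))=U^*\sigma(c_i)^*\,\sigma(\E(b_i^*b_j))\,\sigma(c_j)U,\]
and the inductive hypothesis applies to $\sigma|_\D$.
\end{proof}

\subsection{Universal products}
Call a Bruhat decomposition \emph{strict} if the sum of the $\cell w$ is direct and multiplication $\cell u\otimes_\D\cell v\to\cell{uv}$ is bijective whenever $|uv|=|u|+|v|$. Tensor products here are algebraic.

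\begin{dfn}
A \emph{spherical system} assigns to each spherical $J\subset S$ a $*$-algebra $\A_J$ with a strict Bruhat decomposition of type $(W_J,J)$. For $J'\subset J$ we require $\A_{J'}$, with its decomposition, to be the corresponding parabolic subalgebra of $\A_J$. The \emph{universal product} of the system is the $*$-algebra generated by the $\A_J$ subject only to these inclusions.
\end{dfn}

\begin{exmpl}\label{graph}
Given a graph $\Gamma$ with vertex set $S$, put $m_{st}=2$ for adjacent vertices and $m_{st}=\infty$ for distinct non-adjacent ones. The spherical subsets are the cliques. Given $C^*$-algebras $\A_s$ with states $\varphi_s$, put $\D=\mb C$, $\cell s=\ker\varphi_s$ and $\A_J=\bigotimes_{s\in J}\A_s$. If $\A$ is the universal product, then $C^*(\A)$ is the universal graph product of \cite{atk}. If $\Gamma$ has no edges, we may instead use conditional expectations onto any common $C^*$-subalgebra $\D$, and $C^*(\A)$ is the amalgamated free product.
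\end{exmpl}

The coherence argument in the next proof is of a familiar kind; compare \cite{deligne}.

\begin{prop}\label{exist}
The universal product $\A$ of a spherical system has a strict Bruhat decomposition whose spherical parabolic subalgebras are the given $\A_J$. Quasi-multiplicative maps $\theta_J:\A_J\to B(\mc H)$ that are compatible with restriction have a unique common quasi-multiplicative extension $\Theta:\A\to B(\mc H)$.
\end{prop}

\begin{proof}
All tensor products are over $\D$. We first construct $\D$-bimodules $M_w$, with $M_e=\D$, and isomorphisms $\mu:\cell s\otimes M_{sw}\to M_w$ for $|sw|<|w|$, with the following property.
\begin{enumerate}
\item[($*$)] Let $x$ lie in a finite subgroup $W_{J'}$ and let $|xu|=|x|+|u|$. Then the isomorphism $\cell x\otimes M_u\to M_{xu}$ obtained by iterating $\mu$ along a reduced word for $x$ does not depend on the word.
\end{enumerate}
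Suppose this is done in lengths less than $|w|$. Let $J=\{s:|sw|<|w|\}$, write $w=w_Ju$, and put $M_w=\cell{w_J}\otimes M_u$. For $s\in J$ define $\mu$ by
\[\cell s\otimes M_{sw}\cong\cell s\otimes\cell{sw_J}\otimes M_u\cong\cell{w_J}\otimes M_u.\]
Let $x\in W_J$ and $w_J=xx'$. Under $M_{x'u}\cong\cell{x'}\otimes M_u$, the iterated map $\cell x\otimes M_{x'u}\to M_w$ is multiplication in $\A_J$, so it does not depend on the word. For a general $x$ as in ($*$) with product $w$, it suffices to compare two words differing by one braid move. If the move avoids the first letter, the inductive hypothesis applies. Otherwise it changes an initial segment $w_{\{s,t\}}$ with $s,t\in J$, which is the case just treated. This proves ($*$).

Put $M=\bigoplus_wM_w$. For spherical $J$, let $N_J$ be the sum of the $M_u$ with $u$ shortest in $W_Ju$. By ($*$) we have $M\cong\A_J\otimes N_J$, so $\A_J$ acts on $M$. If $s\in J$, $a\in\cell s$ and $m\in N_{\{s\}}$, this action gives $am=\mu(a\otimes m)$. Since $N_{\{s\}}$ generates $M$ over $\A_s$, the action of $\A_s$ does not depend on $J$. Hence $\A$ acts on $M$.

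For a reduced word $w=s_1\cdots s_n$, let $\cell w$ be the image of $\cell{s_1}\otimes\cdots\otimes\cell{s_n}$ in $\A$. By Matsumoto's theorem it does not depend on the word. These subspaces satisfy (B1) and (B2), so their sum is a subalgebra and equals $\A$. The map $a\mapsto a\cdot1$, where $1\in M_e$, sends $\cell w$ to $M_w$. Its composite with $\cell{s_1}\otimes\cdots\otimes\cell{s_n}\to\cell w$ is bijective. Thus the decomposition is strict and each $\A_J$ embeds. Directness gives (B3), and (B4) is inherited.

Finally, put $\Theta=\theta_\emptyset$ on $\D$ and $\Theta(a_1\cdots a_n)=\theta_{\{s_1\}}(a_1)\cdots\theta_{\{s_n\}}(a_n)$ on $\cell w$. This expression is balanced over $\D$. It is unchanged by a braid move because $\theta_{\{s,t\}}$ is quasi-multiplicative. So $\Theta$ is well defined, and it is clearly the unique quasi-multiplicative extension.
\end{proof}

\section{Products of maps}\label{maps}

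We can now state the main result. Together with Proposition \ref{exist}, it shows that compatible quasi-multiplicative ucp maps on a spherical system always have a ucp product.

\begin{thm}\label{main}
Let $\A$ be a $*$-algebra with a Bruhat decomposition over an arbitrary Coxeter system $(W,S)$, and let $\Theta:\A\to B(\mc H)$ be quasi-multiplicative. The following are equivalent.
\begin{enumerate}
\item $\Theta|_{\A_J}$ is completely positive for every spherical $J\subset S$.
\item $\Theta$ is completely positive.
\item $\Theta$ extends to a ucp map $C^*(\A)\to B(\mc H)$.
\end{enumerate}
\end{thm}

Equip the algebraic tensor product $\V=\A\otimes\mc H$ with the Hermitian form
\[\ip{a\otimes\xi}{b\otimes\eta}=\ip{\Theta(b^*a)\xi}{\eta}.\]
The algebra $\A$ acts on $\V$ by left multiplication, and $\ip{af}{g}=\ip{f}{a^*g}$. For $F\subset W$ put $\V(F)=\sum_{w\in F}\cell w\otimes\mc H$. We call $F$ \emph{positive} if the form is positive semi-definite on $\V(F)$. Thus $\Theta|_{\A_J}$ is completely positive exactly when $W_J$ is positive. We must show that $W$ is positive when every finite $W_J$ is.

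\subsection{An exhaustion by lower sets}\label{exh}

Apart from part (2), the next proposition is due to Caprace--Lou\'e--Thom \cite[\S2.3]{clt}, who prove it for locally finite buildings. We use the same nearest point construction, and obtain (2) by breaking ties suitably.

\begin{prop}\label{shell}
Let $S$ be finite. There is a finite or infinite sequence $R_0=\{e\},R_1,R_2,\dots$ of left cosets of finite subgroups $W_J$ such that the sets $F_n=R_0\cup\cdots\cup R_n$ have the following properties.
\begin{enumerate}
\item $\bigcup_nF_n=W$.
\item Each $F_n$ is a lower set.
\item $\proj_{R_n}(F_{n-1})\subset F_{n-1}$ for $n\geq1$.
\end{enumerate}
\end{prop}

We use the Davis complex $\Sigma$ with Moussong's metric $d$ \cite[Chapters 5, 7, 12]{davis}. It is a CAT(0) space on which $W$ acts isometrically, and it has a compact subset $K$ with the following properties.
\begin{itemize}
\item The translates $wK$ cover $\Sigma$, and a bounded set meets only finitely many of them.
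\item For $y\in K$, the set $\{w:y\in wK\}$ is the stabilizer of $y$ and equals $W_J$ for a spherical $J$. Some point $o\in K$ has trivial stabilizer.
\item For a reflection $t\in W$, let $H_t$ be the union of the $wK$ with $|tw|>|w|$. Then $H_t\cap tH_t$ is the fixed set of $t$.
\end{itemize}
The sets $H_t$ and $tH_t$ are closed and cover $\Sigma$, and the fixed set of an isometry of $\Sigma$ is convex. It follows that $H_t$ is convex.

\begin{lem}\label{geom}
For $J\subset S$ put $C_J=\bigcap_{s\in J}H_s$.
\begin{enumerate}
\item $C_J\cap W_JK=K$. In particular $K=C_S$ is convex.
\item If $y\in K$ and $u\leq v$, then $d(o,uy)\leq d(o,vy)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Clearly $K\subset C_J$. Let $z\in C_J\cap xK$, with $x\in W_J$ as short as possible. If $x\neq e$, choose $s\in J$ with $|sx|<|x|$. Then $z\in H_s\cap sH_s$, so $z=sz\in sxK$. This contradicts minimality.

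(2) We may assume that $u=tv$ for a reflection $t$ with $|u|<|v|$. Then $o\in H_t$ and $vy\in tH_t$, so the geodesic from $o$ to $vy$ contains a point $z$ fixed by $t$. Hence $d(o,uy)\leq d(o,z)+d(z,tvy)=d(o,vy)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shell}]
For $p\in\Sigma$ put $R(p)=\{w:p\in wK\}$. This is a left coset of a finite $W_J$, and the sets $wK$ with $w\in R(p)$ cover a neighborhood of $p$. For $u\in W$, let $p(u)$ be the unique point of the compact convex set $uK$ nearest to $o$. List the distinct points $p(u)$ as $p_0=o,p_1,p_2,\dots$ in order of non-decreasing distance from $o$. At equal distance, list them in order of non-decreasing length of the shortest element of $R(p)$.

Put $R_n=R(p_n)$. If $u\in R_n$, then $p(u)$ is either $p_n$ or strictly nearer to $o$. Therefore
\[F_n=\big\{u:p(u)\in\{p_0,\dots,p_n\}\big\},\]
which gives (1).

For (2), let $u\leq v$ and $p(v)=p_k$. We show that $u\in F_k$. Write $p_k=vy$ with $y\in K$, and $R_k=vW_J$. By Lemma \ref{geom},
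\[d(o,p(u))\leq d(o,uy)\leq d(o,p_k).\]
If either inequality is strict, we are done. Otherwise $p(u)=uy$ and $R(p(u))=uW_J$. We have $u^J\leq v^J$. If $u^J=v^J$, then $p(u)=p_k$. If not, then $|u^J|<|v^J|$, and $p(u)$ was listed before $p_k$.

For (3), let $v\in F_{n-1}$ and $u=\proj_{R_n}(v)$, and write $R_n=uW_J$. Suppose that $u\notin F_{n-1}$, so that $p(u)=p_n$. By Lemma \ref{geom}, the convex set $uC_J$ coincides with $uK$ near $p_n$. So $p_n$ is a local minimum on $uC_J$ of the strictly convex function $d(o,\cdot)^2$, and hence is its unique global minimum there. On the other hand $u^{-1}v$ is shortest in $W_Ju^{-1}v$, so $vK\subset uC_J$. Thus $p(v)$ is a point of $uC_J$ that differs from $p_n$ and is no farther from $o$. This is a contradiction.
\end{proof}

\subsection{A Stinespring construction for adding a coset}\label{glue}

For kernels on a set, the next proposition amounts to the familiar gluing of two positive-definite kernels along a common subset; compare \cite{boz}. The argument of \cite{clt} also proceeds one residue at a time. In our setting $\cell w$ may be infinite-dimensional and the forms may be degenerate, and the lower set hypotheses are used to deal with this.

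\begin{prop}\label{step}
Let $F\subset W$ and let $R$ be a left coset of $W_J$. Suppose that $F$ and $F\cup R$ are lower sets and that $\proj_R(F)\subset F$. If $F$ and $W_J$ are positive, then so is $F\cup R$.
\end{prop}

We keep these hypotheses for the rest of the subsection. Let $w$ be the shortest element of $R$, and put
\[I=\{x\in W_J:wx\in F\}.\]
Let $\mc K$ and $\mc L$ be the Hilbert spaces obtained from $\V(F)$ and $\V(W_J)$ by separation and completion. We use the same letter for a vector and its class. Let $P$ be the projection of $\mc L$ onto the closure of $\V(I)$, and put $Q=1-P$. Left multiplication gives a representation $\pi$ of $\D$ on $\mc L$. It preserves $\V(I)$, so it commutes with $P$.

\begin{lem}\label{gate}
Let $f\in\V(w^{-1}F)$ and $\zeta\in\V(W_J)$. If $\alpha_n\in\V(I)$ and $\alpha_n\to P\zeta$ in $\mc L$, then $\ip{\alpha_n}{f}\to\ip{\zeta}{f}$.
\end{lem}

\begin{proof}
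It suffices to find $\beta\in\V(I)$ with $\ip{\zeta'}{f}=\ip{\zeta'}{\beta}$ for all $\zeta'\in\V(W_J)$, since $\ip{\alpha_n}{\beta}\to\ip{P\zeta}{\beta}=\ip{\zeta}{\beta}$.

By linearity and (B2) we may assume that $f=cc'\otimes\eta$ with $c\in\cell x$ and $c'\in\cell z$, where $x\in W_J$, $z$ is shortest in $W_Jz$, and $v=wxz\in F$. Then $wx=\proj_R(v)\in F$, so $x\in I$. For $y\in\A_J$ we have $y^*c\in\A_J$, and quasi-multiplicativity gives $\Theta(y^*cc')=\Theta(y^*c)\Theta(c')$. So $\beta=c\otimes\Theta(c')\eta$ has the required property.
\end{proof}

\begin{lem}\label{where}
For $a,b\in\cell w$, both $a^*\V(F)$ and $(a^*b-\E(a^*b))\V(W_J)$ are contained in $\V(w^{-1}F)$.
\end{lem}

\begin{proof}
The first inclusion follows from \eqref{prod}, because $F$ is a lower set. For the second, by \eqref{diag} and \eqref{prod} it suffices to show that $w'W_J\subset F$ whenever $w'<w$. Replacing $w'$ by $(w')^J$, we may assume that it is shortest in its coset. For $x\in W_J$ the subword property gives $w'x\leq wx$, so $w'x\in F\cup R$. Since $|w'|<|w|$, the coset $w'W_J$ is disjoint from $R$.
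\end{proof}

\begin{lem}\label{bdd}
For $a\in\cell w$, left multiplication $\V(I)\to\V(F)$ by $a$ induces a bounded operator $L_a:P\mc L\to\mc K$.
\end{lem}

\begin{proof}
Note that $I\subset F$, since $x\leq wx$ for $x\in W_J$. If $w=e$, take $L_a=\pi(a)|_{P\mc L}$. Otherwise we may assume that $a=a_1\cdots a_m$, where $a_k\in\cell{s_k}$ and $w=s_1\cdots s_m$ is reduced. Given $\alpha\in\V(I)$, put $\alpha_{m+1}=\alpha$ and $\alpha_k=a_k\alpha_{k+1}$. For $x\in I$, the elements $s_k\cdots s_mx$ and $s_{k+1}\cdots s_mx$ lie below $wx$, and hence in $F$. So $\A_{s_k}\alpha_{k+1}\subset\V(F)$. By (B4) we can write $M_k-a_k^*a_k=\sum_ic_i^*c_i$ with $c_i\in\A_{s_k}$. Since $F$ is positive,
\[M_k\|\alpha_{k+1}\|^2-\|\alpha_k\|^2=\sum_i\|c_i\alpha_{k+1}\|^2\geq0.\]
Thus $\|a\alpha\|^2\leq M_1\cdots M_m\|\alpha\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $a,b\in\cell w$ and $\zeta,\zeta'\in\V(W_J)$, and choose $\alpha_n\in\V(I)$ with $\alpha_n\to P\zeta$. For $f_0\in\V(F)$, Lemmas \ref{gate}, \ref{where} and \ref{bdd} give
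\begin{equation}\label{cross}
\ip{a\zeta}{f_0}=\ip{\zeta}{a^*f_0}=\lim_n\ip{a\alpha_n}{f_0}=\ip{L_aP\zeta}{f_0}_{\mc K}.
\end{equation}
Next put $\delta=\E(a^*b)$ and apply Lemma \ref{gate} to $f=(a^*b-\delta)\zeta'$. We get
\begin{align*}
\ip{a\zeta}{b\zeta'}-\ip{\zeta}{\delta\zeta'}&=\lim_n\big(\ip{a\alpha_n}{b\zeta'}-\ip{\alpha_n}{\delta\zeta'}\big)\\
&=\ip{L_aP\zeta}{L_bP\zeta'}_{\mc K}-\ip{P\zeta}{\pi(\delta)\zeta'}_{\mc L}.
\end{align*}
The second line uses \eqref{cross} for $b\zeta'$ and $a\alpha_n\in\V(F)$. Since $\pi(\delta)$ commutes with $P$,
\begin{equation}\label{square}
\ip{a\zeta}{b\zeta'}=\ip{L_aP\zeta}{L_bP\zeta'}_{\mc K}+\ip{Q\zeta}{\pi(\E(a^*b))Q\zeta'}_{\mc L}.
\end{equation}

By (B2), each $f\in\V(F\cup R)$ has the form $f_0+\sum_ia_i\zeta_i$ with $f_0\in\V(F)$, $a_i\in\cell w$ and $\zeta_i\in\V(W_J)$. Combining \eqref{cross} and \eqref{square},
\[\ip ff=\Big\|f_0+\sum_iL_{a_i}P\zeta_i\Big\|_{\mc K}^2+\sum_{i,j}\ip{Q\zeta_i}{\pi(\E(a_i^*a_j))Q\zeta_j}_{\mc L}.\]
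The last sum is non-negative by Lemma \ref{Epos}.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (1). Since $\A$ is generated by Archimedean subalgebras, (2) implies (3). Assume (1). Any finite subset of $\A$ lies in $\A_{S'}$ for some finite $S'\subset S$, so to prove (2) we may assume that $S$ is finite. Take $R_n$ and $F_n$ from Proposition \ref{shell}. The set $F_0=W_\emptyset$ is positive by (1). If $F_{n-1}$ is positive, then (1) and Proposition \ref{step} show that $F_n=F_{n-1}\cup R_n$ is positive. Every vector in $\V$ lies in some $\V(F_n)$, so $W$ is positive.
\end{proof}

\subsection{Sharpness}\label{sharp}

In the graph product theorem, positivity is assumed only at the vertices. The next proposition shows that in Theorem \ref{main} no bound on $|J|$ is enough.

\begin{prop}\label{typeA}
Let $n\geq2$, let $q$ be a prime power, and put $r_k=q^{-(k-1)/k}$. Give $G=GL_{n+1}(\mb F_q)$ its usual Bruhat decomposition, and define a quasi-multiplicative function by $f_r(g)=r^{|w|}$ for $g\in BwB$.
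\begin{enumerate}
\item If $0\leq r\leq r_n$, then $f_r$ is positive-definite.
\item If $r_n<r<r_{n-1}$, then $f_r$ is positive-definite on $G_J$ for every $J\subsetneq S$, but not on $G$.
\end{enumerate}
\end{prop}

\begin{proof}
The Hecke algebra of $S_{n+1}$, with $T_i^2=(q-1)T_i+q$, acts faithfully on $\ell^2(G/B)$ by adjacency operators. The kernel of $f_r$ is the self-adjoint operator $h_n=\sum_wr^{|w|}T_w$. Put
\[\tau_i=rT_i,\qquad\gamma=\tau_n\cdots\tau_1,\qquad Z_n=1+\tau_n+\tau_n\tau_{n-1}+\cdots+\tau_n\cdots\tau_1.\]
Then $h_n=h_{n-1}Z_n$. The element $Z'=Z_n-\gamma$ is the copy of $Z_{n-1}$ in the generators $\tau_2,\dots,\tau_n$. From $\tau_i\gamma=\gamma\tau_{i+1}$ for $i<n$ we get $Z_n\gamma=\gamma+\tau_n\gamma Z'$. This gives the following identity, which goes back to Zagier \cite{zagier}:
\begin{equation}\label{zag}
Z_n(1-\gamma)=(1-\tau_n\gamma)Z'.
\end{equation}

By the usual formulas for the full twist in the braid group, $\gamma^{n+1}=(\tau_n\gamma)^n=r^{2N}T_{w_S}^2$, where $N=n(n+1)/2$. On the irreducible module indexed by a partition $\lambda$ of $n+1$, the element $T_{w_S}^2$ is the scalar $q^{N+c(\lambda)}$, where $c(\lambda)$ is the sum of the contents of $\lambda$ \cite[Theorem 9.2.2]{gp}. For $\lambda\neq(n+1)$ we have $N+c(\lambda)\leq n^2-1$, with equality at $\lambda=(n,1)$. Put $y=r^nq^{n-1}$, so that $y<1$ exactly when $r<r_n$. On these modules $(\tau_n\gamma)^n$ is then a scalar in $[0,y^{n+1}]$.

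We claim that $Z_n$ is invertible for $0\leq r<r_n$. This is clear for $n=1$. In general $Z'$ is invertible by induction, so \eqref{zag} shows that $Z_n$ is invertible on each module with $\lambda\neq(n+1)$. On the remaining module $T_i=q$ and $Z_n>0$. Hence $h_n$ is invertible on $[0,r_n)$. It equals $1$ at $r=0$, so it is positive on $[0,r_n]$ by continuity. This proves (1). For $J\subsetneq S$ the kernel on $G_J/B$ is a product of commuting copies of operators $h_k$ with $k<n$, so the first assertion of (2) follows too.

Now let $r_n<r<r_{n-1}$ and work in the module $(n,1)$. There $\gamma/y$ and $\tau_n\gamma/y^{(n+1)/n}$ have orders dividing $n+1$ and $n$. Their eigenvalues therefore stay constant as the real parameter $q$ is moved to $1$. At $q=1$ they are an $(n+1)$-cycle and an $n$-cycle in the standard $n$-dimensional representation. Thus
\[\det(1-\gamma)=1+y+\cdots+y^n,\qquad\det(1-\tau_n\gamma)=1-y^{n+1}.\]
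By \eqref{zag}, $\det h_n=(1-y)\det Z'\det h_{n-1}$. The last two determinants are positive, by continuity from $r=0$. Since $y>1$, we get $\det h_n<0$.
\end{proof}

One might hope to test only those $J$ whose Coxeter diagram is connected. This also fails.

\begin{exmpl}\label{plane}
Let $W=\mb Z/2\times\mb Z/2$, with generators $s$ and $t$. Let $\A$ be generated by self-adjoint elements $x,y$ with $x^5=x$, $y^5=y$ and $xy=iyx$. It has basis $x^ky^l$, $0\leq k,l\leq4$. Put $\D=\mb C$, let $\cell s$ and $\cell t$ be spanned by the positive powers of $x$ and of $y$, and put $\cell{st}=\cell s\cell t$. The map $\E$ is a character, and
\[1-x^2=(1-x^4)^2+\tfrac12(x^4-x^2)^2,\]
with the same identity for $y$. So this is a Bruhat decomposition.

Put $\Theta(x^ky^l)=1$ if $k$ and $l$ are both even, and $0$ otherwise. Then $\Theta(y^lx^k)=\Theta(x^ky^l)$, so $\Theta$ is quasi-multiplicative. On each of $\A_s$ and $\A_t$ it is the average of the evaluations at $\pm1$, which is a state. However, $\Theta((yx)^*(yx))=-\Theta(x^2y^2)=-1$.
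\end{exmpl}

\section{Consequences}\label{cons}

\subsection{Amalgamated graph products}

A mild condition excludes the behavior of Example \ref{plane}. Say that $\A_{J_2}$ \emph{normalizes} $\A_{J_1}$ if $\A_{J_2}$ is spanned by elements $b\delta$, where $\delta\in\D$, $b\in\A_{J_2}$, and there is a $*$-endomorphism $\rho_b$ of $\A_{J_1}$ with $ab=b\rho_b(a)$ for all $a\in\A_{J_1}$. This holds if the two algebras commute.

\begin{lem}\label{normal}
Let $J=J_1\sqcup J_2$ with $W_J=W_{J_1}\times W_{J_2}$, and suppose that $\A_{J_2}$ normalizes $\A_{J_1}$. A quasi-multiplicative map $\Theta$ that is completely positive on $\A_{J_1}$ and $\A_{J_2}$ is completely positive on $\A_J$.
\end{lem}

\begin{proof}
We have $\A_J=\A_{J_1}\A_{J_2}$, and $\Theta$ is a $\D$-bimodule map. So it suffices to show that $[\Theta(b_i^*a_i^*a_jb_j)]_{ij}\geq0$ for $a_i\in\A_{J_1}$ and for $b_i$ as in the definition. Put
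\[X=[\Theta(b_i^*b_j)]_{ij}\geq0,\qquad\Phi(a)=\operatorname{diag}\big(\Theta(\rho_{b_i}(a))\big)\quad(a\in\A_{J_1}).\]
The map $\Phi$ is completely positive. Since $b_i^*ab_j=b_i^*b_j\rho_{b_j}(a)=\rho_{b_i}(a)b_i^*b_j$, quasi-multiplicativity gives
\[[\Theta(b_i^*ab_j)]_{ij}=X\Phi(a)=\Phi(a)X=X^{1/2}\Phi(a)X^{1/2}.\]
This is a completely positive function of $a$, which gives the required inequality.
\end{proof}

Induction on $|J|$ and Theorem \ref{main} now give the following.

\begin{cor}\label{amalg}
Let $W$ be the right-angled Coxeter group of a graph $\Gamma$, and let $\A$ have a Bruhat decomposition of type $W$. Suppose that $\A_s$ normalizes $\A_{J\setminus\{s\}}$ for every clique $J$ and every $s\in J$. Then a quasi-multiplicative map that is completely positive on $\D$ and on each $\A_s$ extends to a ucp map on $C^*(\A)$.
\end{cor}

Let $\D$ be a $C^*$-algebra, and let $\theta_s$ be ucp maps on the vertex algebras that restrict to one representation of $\D$. By the multiplicative domain theorem they are $\D$-bimodule maps. Proposition \ref{exist} and Corollary \ref{amalg} then give a ucp product map in each of the following cases.
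\begin{enumerate}
\item $\Gamma$ has no edges. This is Boca's theorem \cite{boca}.
\item $\D$ is central in each $\A_s$, the algebra $\A_J$ is the tensor product over $\D$, and $\theta_s,\theta_t$ have commuting ranges along edges. For $\D=\mb C$ this is Atkinson's theorem \cite[Theorem 3.1]{atk}.
\item $\A_J$ is the algebraic crossed product $\D\rtimes\prod_{s\in J}G_s$ for actions that commute along edges, and $\theta_s(G_s)$ commutes with $\theta_t(G_t)$ along edges. Multipliers with values in the center of $\D$ were treated in \cite{atk2}.
\end{enumerate}

\begin{rmk}
The vertex algebras in Example \ref{plane} are not $C^*$-algebras. We do not know whether the normalizing hypothesis in Corollary \ref{amalg} can be dropped when they are.
\end{rmk}

\subsection{Products with braid relations}

Let $(W,S)$ be arbitrary, and let $S_0$ be the set of $s$ such that $3\leq m_{st}<\infty$ for some $t$. For $s\notin S_0$, let $\A_s$ be any $C^*$-algebra with a state $\varphi_s$. For $s\in S_0$, let $\A_s=C^*(\mb Z/2)$, with generator $u_s$ and canonical trace $\varphi_s$. Let $\bigstar_W\A_s$ be the universal $C^*$-algebra generated by the $\A_s$ subject to
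\[[\A_s,\A_t]=0\ \text{ if }m_{st}=2,\qquad(u_su_t)^{m_{st}}=1\ \text{ if }3\leq m_{st}<\infty.\]
When $S_0$ is empty, this is an arbitrary universal graph product.

\begin{thm}\label{coxprod}
Let $\theta_s:\A_s\to B(\mc H)$ be ucp maps. Suppose that $\theta_s$ and $\theta_t$ have commuting ranges when $m_{st}=2$. When $3\leq m_{st}<\infty$, suppose that the operators $T_s=\theta_s(u_s)$ and $T_t=\theta_t(u_t)$ satisfy $T_sT_tT_s\cdots=T_tT_sT_t\cdots$, with $m_{st}$ factors on each side. Then there is a unique ucp map $\Theta:\bigstar_W\A_s\to B(\mc H)$ such that
\[\Theta(a_1\cdots a_n)=\theta_{s_1}(a_1)\cdots\theta_{s_n}(a_n)\]
whenever $s_1\cdots s_n$ is reduced and $a_k\in\ker\varphi_{s_k}$.
\end{thm}

\begin{proof}
If $J$ is spherical, each $s\in J\setminus S_0$ commutes with the rest of $J$. So the algebras
\[\A_J=\mb C[W_{J\cap S_0}]\otimes\bigotimes_{s\in J\setminus S_0}\A_s\]
form a spherical system over $\D=\mb C$. The enveloping $C^*$-algebra of its universal product is $\bigstar_W\A_s$. The given data define compatible quasi-multiplicative maps $\theta_J$.

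By \cite[Theorem 2.1]{bozspe}, the quasi-multiplicative map on a \emph{finite} Coxeter group determined by self-adjoint contractions satisfying the braid relations is completely positive. So $\theta_J$ is completely positive on the first tensor factor. By Lemma \ref{normal} it is completely positive on $\A_J$. Now apply Proposition \ref{exist} and Theorem \ref{main}.
\end{proof}

\subsection{Positive-definite functions}

Applying Theorem \ref{main} to Example \ref{bn} gives the following criterion.

\begin{cor}\label{groups}
Let $G$ act chamber-transitively on a building. Let $f:G\to B(\mc H)$ satisfy $f(e)=1$ and $f(g^{-1})=f(g)^*$. Suppose that $f(gh)=f(g)f(h)$ whenever $g\in C(u)$, $h\in C(v)$ and $|uv|=|u|+|v|$. Then $f$ is positive-definite if and only if it is positive-definite on $G_J$ for every spherical $J$.
\end{cor}

The building need not be locally finite. The case in which $f$ comes from a unitary Hecke module is that of \cite{clt}, where indefinite forms are also treated.

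For an example of another kind, take $G=SL_{n+1}(\mb Q_p)$ with $n\geq2$ and $B$ an Iwahori subgroup. The maximal spherical residues are flag complexes of $\mb F_p^{n+1}$. By Proposition \ref{typeA}, the function equal to $r^{|w|}$ on $BwB$ is positive-definite for $0\leq r\leq p^{-(n-1)/n}$, and this interval cannot be lengthened.

\subsection{Unitary dilation}

We finish by answering the question of Bo\.zejko and Speicher.

\begin{cor}\label{bs}
Let $(W,S)$ be any Coxeter system, and let $(T_s)_{s\in S}$ be self-adjoint contractions on $\mc H$ that satisfy its braid relations. For a reduced word $w=s_1\cdots s_n$ put $T_w=T_{s_1}\cdots T_{s_n}$. Then $w\mapsto T_w$ is positive-definite. Consequently there is a unitary representation $U$ of $W$ on a Hilbert space containing $\mc H$ with $T_w=P_{\mc H}U_w|_{\mc H}$ for all $w$. For every finitely supported family of matrices $c_w\in M_k(\mb C)$,
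\[\Big\|\sum_wc_w\otimes T_w\Big\|\leq\Big\|\sum_wc_w\otimes w\Big\|_{M_k(C^*(W))}.\]
\end{cor}

\begin{proof}
In Theorem \ref{coxprod} take $\A_s=C^*(\mb Z/2)$ with its canonical trace for every $s$, so that $\bigstar_W\A_s=C^*(W)$. The unital map $\theta_s$ with $\theta_s(u_s)=T_s$ is completely positive because $-1\leq T_s\leq1$. We obtain a ucp map on $C^*(W)$ sending $w$ to $T_w$. The remaining assertions follow from Stinespring's theorem.
\end{proof}

\end{document}
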